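\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cS}{\overline{\Sigma}}

\title{Ratio asymptotics of multiple orthogonal polynomials for Nikishin systems with general starlike supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiple orthogonal polynomials $Q_n$ of a Nikishin system of $p$ measures on starlike sets, and the coefficients of their recurrence $zQ_n=Q_{n+1}+a_nQ_{n-p}$. Ratio asymptotics is known when each generating measure is supported on one compact interval per ray, with density positive almost everywhere, and consecutive supports are disjoint. Here the supports may meet at the origin, have gaps, contain isolated mass points and, except for the first, be unbounded. For arbitrary supports we prove that all limits of the ratios are reflectionless on the sets where the densities are positive. For finitely many intervals with positive densities we deduce that $a_n$ approaches a torus of quasi-periodic sequences attached to a compact Riemann surface. We determine when $a_n$ has periodic limits and when it converges.

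\smallskip
\noindent\textit{Keywords:} Higher-order recurrences, Nikishin systems, ratio asymptotics, Denisov--Rakhmanov theorem, reflectionless limits.

\noindent\textit{MSC:} 42C05, 30E10, 47B39.
\end{abstract}

\section{Introduction and statement of main results}

Fix $p\geq 1$, and consider the monic polynomials generated by
\begin{equation}\label{rec}
zQ_n=Q_{n+1}+a_nQ_{n-p},\quad a_n>0,\quad n\geq p,\qquad Q_j(z)=z^j,\quad 0\leq j\leq p.
\end{equation}
They are multiple orthogonal on a star with $p+1$ rays \cite{AKV}. Their asymptotic behavior has been derived from hypotheses on $a_n$ by Aptekarev, Kalyagin and Saff \cite{AKS}, by Delvaux and L\'opez Garc\'ia \cite{DL}, and recently in \cite{LVA,CY}. In \cite{AKS,DL} the orthogonality measures were linked with Nikishin systems.

The opposite problem, in which one starts from a Nikishin system, was first treated by L\'opez Garc\'ia \cite{Lop}. For $p=2$ he proved that $Q_{n+1}/Q_n$ and $a_n$ have limits of period six. L\'opez Garc\'ia and Mi\~na-D\'iaz \cite{LM} developed the algebraic theory for all $p$. The most general asymptotic result known to us is due to L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL1,LL2}. They obtained limits of period $p(p+1)$, assuming that each generating measure is supported on one compact interval per ray, that its density is positive a.e.\ there, and that consecutive supports are disjoint. For Nikishin systems on the real line see \cite{ALR}, and \cite{LL0}, where mass points are allowed.

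These hypotheses leave out the configuration that belongs to constant coefficients, in which all the stars contain the origin and all but the first are unbounded. They are also far from what is known for ordinary orthogonal polynomials, where Rakhmanov's theorem \cite{Rak} was extended to mass points by Denisov \cite{Den}, to periodic spectra in \cite{DKS}, and to arbitrary finite unions of intervals by Remling \cite{Rem}. In this paper we prove the counterparts of Remling's theorems for every $p$.

Let $\Sigma_k:=(-1)^k(0,\infty)$ and $\cS_k:=\Sigma_k\cup\{0\}$. For $0\leq k\leq p-1$, let $\lambda_k$ be a positive measure on the star $\{z:z^{p+1}\in\cS_k\}$, invariant under rotation by $2\pi/(p+1)$, and let $\sigma_k$ be its image under $\tau=z^{p+1}$. The Nikishin system consists of the measures $s_j:=s_{0,j}$, $0\leq j\leq p-1$, where
\[
s_{j,j}:=\lambda_j,\qquad ds_{k,j}(z):=\Big(\int\frac{ds_{k+1,j}(t)}{z-t}\Big)\,d\lambda_k(z),\quad k<j.
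\]
In all these integrals, the contributions of the $p+1$ rays are added before integrating along them. As in \cite[Proposition 2.2]{LM}, this gives, for integers $m\geq0$,
\begin{equation}\label{mom}
\int z^m\,ds_j(z)=\begin{cases}\int\tau^{(m-j)/(p+1)}\,d\mu_j(\tau),& m\equiv j \pmod{p+1},\\ 0,&\text{otherwise},\end{cases}
\end{equation}
where $\mu_0:=\sigma_0$ and
\[
d\mu_j(\tau_0):=\Big(\int\!\cdots\!\int\prod_{i=1}^j\frac{\tau_{i-1}}{\tau_{i-1}-\tau_i}\,d\sigma_1(\tau_1)\cdots d\sigma_j(\tau_j)\Big)\,d\sigma_0(\tau_0).
\]
Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $B:=\sup(\supp\sigma_0)<\infty$, no two consecutive $\sigma_k$ both have an atom at $0$, and the measures $\mu_0,\dots,\mu_{p-1}$ are finite.
\item[(H2)] Each set $A_k:=\{x\in\Sigma_k:\sigma_k'(x)>0\}$ has positive Lebesgue measure.
\end{itemize}
The last two conditions in (H1) only say that the moments \eqref{mom} make sense. The factors in the definition of $\mu_j$ lie in $[0,1]$, so the $\mu_j$ are finite whenever the $\sigma_k$ are.

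Let $Q_n$ be the monic polynomial of least degree such that
\begin{equation}\label{orth}
\int Q_n(z)\,z^l\,ds_j(z)=0\qquad\text{whenever}\quad 0\leq j\leq p-1,\quad l\geq0,\quad j+pl<n.
\end{equation}

\textbf{Notation:} We write $n=(p+1)d+\ell$ with $0\leq\ell\leq p$. We denote by $\kappa$ the remainder of $n+1$ modulo $p+1$, and by $r$ the remainder of $n$ modulo $p$. The symbol $[\mathcal P]$ is $1$ if $\mathcal P$ is true and $0$ otherwise.

\begin{prop}\label{propalg}
We have $Q_n(z)=z^\ell P_n(z^{p+1})$ with $\deg P_n=d$, and \eqref{rec} holds.
\end{prop}

This is proved in Section \ref{sec2}. We define the functions of second type by
\begin{equation}\label{psi}
\psi_{n,0}:=P_n,\qquad \psi_{n,k+1}(z):=\int\frac{\tau\,\psi_{n,k}(\tau)}{\tau-z}\,d\sigma_k(\tau),\quad 0\leq k\leq p-1.
\end{equation}
For large $n$ they agree up to sign with those of \cite{LM,LL1}. Let $P_{n,k}$ be the monic polynomial whose zeros are the zeros of $\psi_{n,k}$ on $\Sigma_k$, and put
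\[
\eta_{n,k}(\tau):=\tau^{-[\ell=p]}\,\frac{\psi_{n+1,k}(\tau)}{\psi_{n,k}(\tau)},\qquad\text{so that}\qquad \frac{Q_{n+1}(z)}{Q_n(z)}=z\,\eta_{n,0}(z^{p+1}).
\]
Our first theorem needs no further assumption on the measures.

\begin{theo}\label{theorefl}
We have $0<\inf a_n\leq\sup a_n<\infty$. Every sequence of indices has a subsequence along which $\eta_{n,k}\to f_k$, $0\leq k\leq p$, uniformly on compact subsets of $\C\setminus\R$. Any such limit satisfies $(-1)^k\im f_k>0$ in the upper half-plane, and
\begin{equation}\label{refl}
f_{k+1}(x+i0)=\overline{f_k(x+i0)}\qquad\text{for a.e. }x\in A_k,\quad 0\leq k\leq p-1.
\end{equation}
\end{theo}

Theorem \ref{theorefl} is proved in Section \ref{sec4}. Let $E_k$ be the set of accumulation points of $\supp\sigma_k$ in the extended real line. We next identify the limits under the condition
\begin{itemize}
\item[(R)] each $E_k$ is a finite union of non-degenerate closed intervals, and $\sigma_k'>0$ a.e.\ on $E_k$.
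\end{itemize}
Thus $E_k$ may contain $0$ and, if $k\geq1$, the point at infinity. The measure $\sigma_k$ may have any singular part on $E_k$, and infinitely many mass points outside $E_k$.

Let $\RS$ be the compact Riemann surface with sheets $\RS_0,\dots,\RS_p$, where $\RS_k$ and $\RS_{k+1}$ are glued crosswise along $E_k$. Let $\tau^{(k)}$ be the point of $\RS_k$ above $\tau$. Note that $0^{(k)}=0^{(k+1)}$ if and only if $0\in E_k$, and likewise at infinity. By a \emph{gap} we mean the closed interval between two consecutive components of some $E_k$. The two copies of a gap on $\RS_k$ and $\RS_{k+1}$ form an oval. Let $O_1,\dots,O_g$ be all these ovals. By the Riemann--Hurwitz formula, $\RS$ has genus $g$. We regard the torus $\DD:=O_1\times\dots\times O_g$ as a set of divisors.

Let $\varpi$ be the permutation of $\{0,\dots,p\}$ that interchanges $k$ and $k+1$ whenever $0$ is an isolated point of $\supp\sigma_k$, and fixes the other elements. The points
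\[
X_n:=0^{(\varpi(\kappa))},\qquad Y_n:=\infty^{(r+1)}
\]
depend only on $n$ modulo $p(p+1)$.

\begin{prop}\label{propPhi}
For each $n$ and $D\in\DD$ there is a unique $S_nD\in\DD$ such that $S_nD+Y_n-D-X_n$ is the divisor of a meromorphic function $\Phi_{n,D}$ on $\RS$. This function has degree $g+1$, and it can be normalized so that
\[
\Phi_{n,D}(\tau^{(0)})=1-a(n,D)\,\tau^{-1}+O(\tau^{-2}),\qquad\tau\to\infty.
\]
The Abel map embeds $\DD$ in the Jacobian of $\RS$ and turns $S_n$ into translation by $X_n-Y_n$.
\end{prop}

\begin{theo}\label{theomain}
Assume \textup{(R)}. There is a sequence $D_n\in\DD$ such that, as $n\to\infty$,
\[
\operatorname{dist}(D_{n+1},S_nD_n)\to0,\qquad a_n-a(n,D_n)\to0,
\]
and
\[
\eta_{n,k}(\tau)-\Phi_{n,D_n}(\tau^{(k)})\to0,\qquad 0\leq k\leq p,
\]
uniformly on compact subsets of $\C\setminus\R$ $($of $\overline\C\setminus[0,B]$ if $k=0)$.
\end{theo}

In particular, every limit of shifts of $(a_n)$ is quasi-periodic. When there are no gaps the limits are explicit.

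\begin{co}\label{cogenus0}
Assume \textup{(R)}, and let each $E_k$ be a single interval. Let $\zeta:\RS\to\overline\C$ be a conformal map with $\zeta(\tau^{(0)})=\tau+c+O(1/\tau)$ at infinity, $c\in\R$. Put $x_k:=\zeta(0^{(k)})$ and $y_l:=\zeta(\infty^{(l)})$. Then
\begin{equation}\label{unif}
\tau=\frac{(\zeta-x_0)\cdots(\zeta-x_p)}{(\zeta-y_1)\cdots(\zeta-y_p)},\qquad x_0\leq\dots\leq x_p<y_p\leq\dots\leq y_1.
\end{equation}
As $n\to\infty$ in a fixed residue class modulo $p(p+1)$,
\[
a_n\to y_{r+1}-x_{\varpi(\kappa)},\qquad \eta_{n,k}(\tau)\to f_k(\tau):=\frac{\zeta(\tau^{(k)})-y_{r+1}}{\zeta(\tau^{(k)})-x_{\varpi(\kappa)}},
\]
uniformly on compact subsets of $\C\setminus(\{0\}\cup\supp\sigma_{k-1}\cup\supp\sigma_k)$, where $\sigma_{-1}=\sigma_p=0$. If $\supp\sigma_k$ is bounded, then $P_{n+1,k}/P_{n,k}$ converges locally uniformly in $\C\setminus\supp\sigma_k$ to the multiple of $\tau^{[k\geq\kappa]}f_0\cdots f_k$ with leading coefficient $1$ at infinity.
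\end{co}

For compact intervals, with consecutive ones disjoint and no mass points outside them, this gives the limits found in \cite{Lop,LL1,LL2}. Observe that mass points outside the intervals do not affect the limits, with one exception: an isolated mass of $\sigma_k$ at the origin interchanges $x_k$ and $x_{k+1}$.

\begin{co}\label{coper}
Assume \textup{(R)}.
\begin{itemize}
\item[(a)] Let $N=mp(p+1)$, $m\geq1$. Then $a_{n+N}-a_n\to0$ if and only if the divisor $m\,(p\,\infty^{(0)}-\infty^{(1)}-\dots-\infty^{(p)})$ is principal.
\item[(b)] The sequence $a_n$ converges if and only if $E_0=[0,e_0]$ for some $e_0>0$ and $E_k=(-1)^k[0,\infty]$ for $1\leq k\leq p-1$. The limit is then $p^pe_0/(p+1)^{p+1}$.
\end{itemize}
\end{co}

The last four statements are proved in Section \ref{sec5}. For sets with infinitely many gaps we obtain only Theorem \ref{theorefl}.

The proofs in \cite{ALR,Lop,LL1} use relative asymptotics for varying measures that are controlled uniformly on compact intervals. We do not use those results. We adapt instead the value distribution idea of Breimesser and Pearson \cite{BP}, on which \cite{Rem} is based, to the remainders of certain quadrature formulas (Section \ref{sec3}). The zero counting in Section \ref{sec2} follows the usual scheme for Nikishin systems, as in \cite{LM,LL1}; we redo it for touching and unbounded supports. The description by divisors on ovals is borrowed from the theory of finite gap Jacobi matrices \cite{Tes}.

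\section{The polynomials $Q_n$ and the functions of second type}\label{sec2}

For a polynomial $\psi_0$, let $\psi_k=T_k\psi_0$ be defined by the recursion in \eqref{psi}, the kernel being $0$ at $\tau=0$. By (H1) and Fubini's theorem,
\begin{equation}\label{fub}
T_k\psi_0\in L^1(\sigma_k),\qquad\int T_k\psi_0\,d\sigma_k=\int\psi_0\,d\mu_k,\qquad 0\leq k\leq p-1.
\end{equation}
For $k\geq1$, $\psi_k$ is analytic off $\supp\sigma_{k-1}$ and continuous on $\cS_k$. Since $T_k1(x)\geq c/(1+|x|)$ on $\cS_k$ for some $c>0$, we also have $\int(1+|\tau|)^{-1}d\sigma_k<\infty$.

\begin{lem}\label{lemzeros}
Let $\alpha_k\in\{0,1\}$, and let $\beta_0\geq\dots\geq\beta_{p-1}\geq0$ be integers. Put $M_k:=\beta_k-\alpha_k+1$ and $M:=\sum M_k$. Let $\psi_0\not\equiv0$ be a real polynomial with
\begin{equation}\label{red}
\int\tau^s\psi_0\,d\mu_k=0,\qquad\alpha_k\leq s\leq\beta_k,\quad0\leq k\leq p-1.
\end{equation}
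\begin{itemize}
\item[(a)] For $0\leq s\leq\beta_k$ we have $\tau^s\psi_k\in L^1(\sigma_k)$ and $T_{k+1}(\tau^s\psi_0)=\tau^s\psi_{k+1}$. Moreover, $\int\tau^s\psi_k\,d\sigma_k=0$ for $\alpha_k\leq s\leq\beta_k$.
\item[(b)] $\deg\psi_0\geq M$.
\item[(c)] Suppose that $\deg\psi_0\leq M+1$. For $0\leq k\leq p$, the zeros of $\psi_k$ in $\C\setminus\cS_{k+1}$ are simple and lie on $\Sigma_k$. If $N_k$ is their number, then the integers $N_k-M_k-N_{k+1}$, $0\leq k\leq p-1$, and $N_p$ are non-negative, and their sum is at most $\deg\psi_0-M$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $T_k(\tau^s\psi_0)=\tau^s\psi_k$ for $0\leq s\leq\beta_k$; this is trivial for $k=0$. Then \eqref{fub} gives the integrability and the orthogonality at level $k$. For the same $s$,
\[
T_{k+1}(\tau^s\psi_0)(z)-z^s\psi_{k+1}(z)=\sum_{i=1}^sz^{s-i}\int\tau^i\psi_k\,d\sigma_k=0.
\]
Since $\beta_{k+1}\leq\beta_k$, the induction continues.

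(b), (c) If $\alpha_k=0$, then $\int\psi_k\,d\sigma_k=0$. Hence in both cases
\begin{equation}\label{alt}
\psi_{k+1}(z)=z^{1-\alpha_k}\int\frac{\tau^{\alpha_k}\psi_k(\tau)}{\tau-z}\,d\sigma_k(\tau).
\end{equation}
Let $\omega$ be a real polynomial whose zeros, with multiplicity, are among those of $\psi_{k+1}$ in $\C\setminus\cS_k$. Expanding $q/\omega$ in partial fractions, we obtain from (a) and \eqref{alt}
\begin{equation}\label{vary}
\int\frac{q\,\tau^{\alpha_k}\psi_k}{\omega}\,d\sigma_k=0,\qquad\deg q<M_k+\deg\omega.
\end{equation}
Let $Z_k$ be the number of zeros of $\psi_k$ in $\C\setminus\cS_{k+1}$, with multiplicity, and let $N_k$ be its number of sign changes on $\Sigma_k$. If $Z_k<\infty$, then $N_k\geq M_k+\deg\omega$. Indeed, otherwise we could choose $q$ so that the integrand in \eqref{vary} has constant sign and finitely many zeros. By induction all the $Z_k$ are finite, and
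\[
\deg\psi_0\geq Z_0,\qquad Z_k\geq N_k\geq M_k+Z_{k+1},\qquad Z_p\geq N_p\geq0.
\]
This proves (b). Each $Z_k-N_k$ is even, so it vanishes if $\deg\psi_0\leq M+1$, and (c) follows.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{propalg}.}
By \eqref{mom}, if a polynomial satisfies \eqref{orth}, then so does each of its components $z^i\psi_0(z^{p+1})$, $0\leq i\leq p$. We may take them real. For such a component, \eqref{orth} is \eqref{red} with
\[
\alpha_k=[k<i],\qquad\beta_k=\Big\lfloor\frac{i-k+\lfloor(n-k-1)/p\rfloor}{p+1}\Big\rfloor.
\]
If $\beta_k<0$ the range is empty, and we replace $(\alpha_k,\beta_k)$ by $(1,0)$. The conditions correspond to the pairs $(j,l)$ in \eqref{orth} with $j+pl\equiv i\pmod{p+1}$. So $M$ is the number of integers in $[0,n)$ congruent to $i$. By Lemma \ref{lemzeros}(b), a non-zero component has degree at least $n$. Thus the $n$ linear equations \eqref{orth} for a monic polynomial of degree $n$ are non-singular, and $Q_n$ has the stated form.

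The polynomial $zQ_n-Q_{n+1}$ has degree at most $n-p$ and satisfies \eqref{orth} for the index $n-p$. So it equals $a_nQ_{n-p}$. If $a_n=0$, then $Q_n$ would satisfy \eqref{orth} for the index $n+1$, which is impossible. For finite measures on compact stars, with consecutive stars disjoint, $a_n>0$ by \cite[Theorem 3.5]{LM}. This applies to the restrictions of the $\sigma_k$ to $\{0\}\cup\{\delta\leq|\tau|\leq1/\delta\}$ for small $\delta$. As $\delta\to0$ the moments \eqref{mom} converge, hence so do the polynomials. Therefore $a_n>0$.\hfill$\Box$

\medskip
From now on $n$ is large. The polynomial $P_n$ satisfies \eqref{red} with
\begin{equation}\label{data}
\alpha_k(n)=[k<\ell],\qquad\beta_k(n)=\Big\lceil\frac{n-k}{p}\Big\rceil-d-1,\qquad M_k(n)=\Big\lceil\frac{n-k}{p}\Big\rceil-\Big\lceil\frac{n-k}{p+1}\Big\rceil,
\end{equation}
and $M=d$. Put
\[
u_k:=\tau^{[\ell=p]}\psi_{n,k},\qquad v_k:=\psi_{n+1,k},\qquad\text{so that}\quad\eta_{n,k}=v_k/u_k.
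\]
By Lemma \ref{lemzeros}(a), $u_k=T_ku_0$. The polynomials $u_0$ and $v_0$ are linearly independent because $a_n\neq0$. Let $V_n$ be the set of their non-zero real linear combinations. Every $\psi_0\in V_n$ satisfies \eqref{red} with $\alpha_k=\alpha_k(n+1)$ and $\beta_k=\beta_k(n)-[\ell=p]$. For these data $M=\deg P_{n+1}-1$, so Lemma \ref{lemzeros}(c) applies. Uniformly on $V_n$,
\begin{equation}\label{count}
M_k=\frac{n}{p(p+1)}+O(1),\qquad N_k=\frac{(p-k)\,n}{p(p+1)}+O(1).
\end{equation}
No non-zero real combination of $u_k$ and $v_k$ vanishes off the real line. Hence \emph{$\im\eta_{n,k}$ has a strict constant sign in the upper half-plane}. No such combination has a double zero on $\Sigma_k$, so $u_k$ and $v_k$ have no common zero there. It follows that the zeros of $P_{n,k}$ and $P_{n+1,k}$ interlace.

\section{Quadrature formulas and boundary values}\label{sec3}

A \emph{Pick function} is a holomorphic map of the upper half-plane $\C_+$ into itself, extended to the lower half-plane by symmetry. Its argument is taken in $(0,\pi)$. We use the following standard facts; see \cite[Appendix B]{Tes} and \cite{Koo}.
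\begin{itemize}
\item[(P1)] A sequence of Pick functions has a subsequence converging locally uniformly to a Pick function or to a constant in $\R\cup\{\infty\}$. If the limit is finite, the representing measures converge vaguely on $\R$. If in addition the functions are analytic on a fixed open interval, so is the limit, and the convergence is uniform near each point of the interval.
\item[(P2)] Uniformly bounded harmonic functions converge in $\C_+$ if and only if their boundary values converge weak-star in $L^\infty(\R)$, and the limits correspond.
\item[(P3)] A Pick function has the representation
\[
\log F(z)=c+\frac1\pi\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\arg F(t+i0)\,dt,\qquad c\in\R.
\]
So if two Pick functions have the same boundary argument on an open interval, their quotient is analytic and positive there. If $F$ is analytic, real and zero-free on $\Sigma_k$, then $|xF'(x)/F(x)|\leq1$ on $\Sigma_k$.
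\item[(P4)] For a finite signed measure $\mu$, the set where $|\int d\mu(\tau)/(\tau-x-i0)|>t$ has Lebesgue measure at most $C\|\mu\|/t$.
\end{itemize}

Let $\psi_0$ be as in Lemma \ref{lemzeros}(c). Let $\mathsf P_k$ be the monic polynomial of degree $N_k$ with the zeros of $\psi_k$ on $\Sigma_k$, and let $\mathsf P_{-1}:=1$. For $0\leq k\leq p-1$ define
\[
w_k:=\Big|\frac{\tau^{\alpha_k}\psi_k}{\mathsf P_k\mathsf P_{k+1}}\Big|,\qquad d\nu_k:=w_k\,d\sigma_k.
\]
The function $w_k$ is positive on $\Sigma_k$. By Lemma \ref{lemzeros} and \eqref{vary}, polynomials of degree at most $2N_k-2$ are $\nu_k$-integrable, and $\mathsf P_k$ is $\nu_k$-orthogonal to those of degree at most $N_k-2$. So the interpolatory quadrature for $\nu_k$ at the zeros of $\mathsf P_k$ is exact up to degree $2N_k-2$, and its weights are positive. Dividing the weights by $w_k$, we get a positive measure $\vartheta_k$ on the zeros of $\mathsf P_k$ such that
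\begin{equation}\label{quad}
\int q\,w_k\,d\vartheta_k=\int q\,w_k\,d\sigma_k,\qquad\deg q\leq2N_k-2.
\end{equation}
By \eqref{alt} and \eqref{vary},
\begin{equation}\label{F}
F_k(z):=\mathsf P_k(z)\int\frac{\mathsf P_k\,d\nu_k}{\tau-z}=\pm z^{\alpha_k-1}\,\frac{\mathsf P_k(z)\,\psi_{k+1}(z)}{\mathsf P_{k+1}(z)}.
\end{equation}
Let $x_*\in\Sigma_{k+1}$. The difference quotients of $\mathsf P_k$ at $z$ and at $x_*$ differ by a polynomial of degree at most $N_k-2$. Hence
\[
F_k(z)=F_k(x_*)+\int\Big(\frac1{\tau-z}-\frac1{\tau-x_*}\Big)\mathsf P_k^2\,d\nu_k.
\]
Thus $F_k$ is a Pick function. By \eqref{F} it has no zeros on $\Sigma_{k+1}$. Put $g_k:=w_k|\mathsf P_{k-1}\mathsf P_{k+1}|$. Then $g_k=|\tau|^{1+\alpha_k-\alpha_{k-1}}|F_{k-1}|$ for $k\geq1$. Also $g_0=|\tau^{\alpha_0}\psi_0/\mathsf P_0|$, where $\psi_0/\mathsf P_0$ has degree at most one and no positive zero. By (P3),
\begin{equation}\label{logder}
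|x\,g_k'(x)/g_k(x)|\leq3,\qquad x\in\Sigma_k.
\end{equation}

The next lemma is the main analytic step.

\begin{lem}\label{lemmain}
For each large $n$ choose any $\psi_0\in V_n$, and let $0\leq k\leq p-1$. As $n\to\infty$:
\begin{itemize}
\item[(a)] $\vartheta_k\to\sigma_k$ vaguely on $\Sigma_k$. In particular, each point of $\Sigma_k\cap\supp\sigma_k$ attracts zeros of $\mathsf P_k$.
\item[(b)] The functions $\theta_n(x)\in(0,\pi)$ defined by $\theta_n(x)\equiv\arg\psi_{k+1}(x+i0)\pmod\pi$ converge to $\pi/2$ weak-star in $L^\infty(A_k)$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $k$. It suffices to prove the assertions along some subsequence of any given subsequence.

Let $k\geq1$. By (H2) and part (a) for $k-1$, there is a compact interval $J\subset\Sigma_{k-1}$ such that the number of zeros $t_1,t_2,\dots$ of $\mathsf P_{k-1}$ in $J$ tends to infinity. By \eqref{count} we can fix $L\geq7$ with $N_{k-1}+N_{k+1}+3-L\leq2N_k-2$ for all large $n$. Set
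\[
G_n(\tau):=\frac{|\tau|^3\,g_k(\tau)}{g_k((-1)^k)\prod_{i=1}^L|\tau-t_i|}\quad(k\geq1),\qquad\quad G_n(\tau):=\frac{\tau^3g_0(\tau)}{g_0(1)}\quad(k=0).
\]
In both cases $G_n=q_nw_k$ on $\cS_k$, where $q_n$ is a real polynomial of degree at most $2N_k-2$. By \eqref{logder}, $G_n\leq C/(1+|\tau|)$ on $\supp\sigma_k$. Also by \eqref{logder}, a subsequence converges to a positive function $G$ locally uniformly on $\Sigma_k$. Put $G(0):=0=G_n(0)$. Then $G_n\to G$ in $L^1(\sigma_k)$. Consider the Pick functions
\[
m_n(z):=\int\frac{G_n\,d\sigma_k}{\tau-z},\qquad m(z):=\int\frac{G\,d\sigma_k}{\tau-z},\qquad r_n(z):=\int\frac{G_n\,d\vartheta_k}{\tau-z}.
\]
Clearly $m_n\to m$. We claim that $r_n\to m$ as well.

For $k\geq1$, formula \eqref{quad} applies to $G_n$ and to $G_n/(\tau-t_i)$ for $i>L$. So $m_n-r_n$ is locally bounded in $\C\setminus\cS_k$, and its number of zeros in $J$ tends to infinity. By Montel's theorem it tends to $0$. For $k=0$, we have $2N_0-N_1\to\infty$, so \eqref{quad} applies to $\tau^jG_n$ for each fixed $j$ and all large $n$. The moments of $G_n\vartheta_0$ therefore converge to those of the compactly supported measure $G\sigma_0$. This implies weak convergence, and the claim is proved.

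By (P1), $G_n\vartheta_k\to G\sigma_k$ vaguely, and (a) follows.

To prove (b), apply \eqref{quad} to the difference quotients of $q_n$ and of $\mathsf P_k$. This gives
\[
m_n(z)-r_n(z)=q_n(z)\int\frac{w_k\,(d\sigma_k-d\vartheta_k)}{\tau-z}=\frac{q_n(z)}{\mathsf P_k(z)}\int\frac{\mathsf P_k\,d\nu_k}{\tau-z}.
\]
By \eqref{F}, the right-hand side is $\psi_{k+1}$ times a real rational function. At a.e.\ $x\in A_k$, $r_n(x)$ is real and $\im m_n(x+i0)>0$. Therefore
\[
\theta_n(x)=\arg\big(m_n(x+i0)-r_n(x)\big).
\]
By (P4) we may assume that $m_n(x+i0)\to m(x+i0)$ a.e.

Fix $0<\delta<1/2$ and $c\in\C_+$. Let $A\subset A_k$ be a bounded measurable set on which $|m(x+i0)-c|\leq\delta\im c$. For real $t$, the gradient of $z\mapsto\arg(z-t)$ is at most $1/\im z$. So
\[
\limsup_n|\theta_n(x)-\arg(c-r_n(x))|\leq2\delta\qquad\text{a.e.\ on }A.
\]
Now $\arg(c-r_n(x))=\pi-\arg(r_n(x)-\overline c)$, and $r_n-\overline c$ is a Pick function. By (P2), these functions converge weak-star to $\pi-\arg(m(x+i0)-\overline c)$, which is within $\delta$ of $\pi/2$ on $A$. Hence
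\[
\limsup_n\Big|\int_A(\theta_n-\pi/2)\,dx\Big|\leq3\delta|A|.
\]
Since $\im m(x+i0)>0$ a.e.\ on $A_k$, every bounded measurable subset of $A_k$ is, up to a null set, a countable disjoint union of such sets $A$, with varying $c$. Letting $\delta\to0$ we obtain (b).
\end{proof}

Fix $0\leq k\leq p-1$. The function
\[
W(z):=v_k(z)u_{k+1}(z)-u_k(z)v_{k+1}(z)=\int\frac{v_k(z)u_k(\tau)-u_k(z)v_k(\tau)}{\tau-z}\,\tau\,d\sigma_k(\tau)
\]
is analytic and real on $\Sigma_k$, and
\begin{equation}\label{diff}
\eta_{n,k}-\eta_{n,k+1}=\frac{W}{u_ku_{k+1}}.
\end{equation}
For $x\in\Sigma_k$, take $\psi_0=v_k(x)u_0-u_k(x)v_0\in V_n$. Then $\psi_k(x)=0$. Let $\vartheta(x)>0$ be the mass at $x$ of the corresponding measure $\vartheta_k$.

\begin{lem}\label{lemW}
The function $W$ has no zeros on $\Sigma_k$, and
\begin{equation}\label{W}
W(x)=-x\,\vartheta(x)\,u_k(x)^2\,\eta_{n,k}'(x)\qquad\text{if }x\in\Sigma_k,\ u_k(x)\neq0.
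\end{equation}
Moreover, $(-1)^k\eta_{n,k}$ is a Pick function for $0\leq k\leq p$.
\end{lem}

\begin{proof}
With $\psi_0$ as above, $\tau\psi_k/(\tau-x)=qw_k$, where $\deg q\leq N_k+N_{k+1}\leq2N_k-2$. This function vanishes at all nodes except $x$. So \eqref{quad} gives $W(x)=x\,\vartheta(x)\,\psi_k'(x)\neq0$, and \eqref{W} follows.

By \eqref{rec}, $\eta_{n,0}=1-a_n/\tau+O(\tau^{-2})$ at infinity, so $\eta_{n,0}$ is a Pick function. For a.e.\ $x\in A_k$ we have $\im u_{k+1}(x+i0)=\pi x\,u_k(x)\sigma_k'(x)$. Hence, by \eqref{diff} and \eqref{W},
\[
\im\eta_{n,k+1}(x+i0)=-\frac{\pi x^2\,\vartheta(x)\,u_k(x)^2\,\sigma_k'(x)}{|u_{k+1}(x+i0)|^2}\,\eta_{n,k}'(x).
\]
The sign of $\eta_{n,k}'(x)$ is that of $\im\eta_{n,k}$ in $\C_+$. Since $|A_k|>0$, the signs alternate with $k$.
\end{proof}

\section{Ratio asymptotics for general measures}\label{sec4}

Let $w_{n,k}$, $\nu_{n,k}$, $F_{n,k}$ be the objects of Section \ref{sec3} for $\psi_0=P_n$ with the data \eqref{data}. In this case $N_k=M_k+N_{k+1}$ and $N_p=0$. So the moments of $\nu_{n,k}$ are finite up to order $2N_k-1$, $P_{n,k}$ is orthogonal to all polynomials of lower degree, and
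\begin{equation}\label{Fn}
F_{n,k}(z)=\int\frac{P_{n,k}^2\,d\nu_{n,k}}{\tau-z}.
\end{equation}
As for any orthogonal polynomial, the zeros of $P_{n,k}$ lie in the convex hull of $\supp\nu_{n,k}$, and an open interval free of this support contains at most one of them.

Multiplying the identities \eqref{F} and using \eqref{data}, we find
\begin{equation}\label{prod}
\prod_{j=0}^k\eta_{n,j}=\pm\,\tau^{-[k\geq\kappa]}\,\frac{P_{n+1,k}}{P_{n,k}}\prod_{j=0}^{k-1}\frac{F_{n+1,j}}{F_{n,j}},\qquad0\leq k\leq p.
\end{equation}
By Lemma \ref{lemW}, both
\[
\Gamma_{n,k}:=\frac{(-1)^k}{\eta_{n,k+1}-\eta_{n,k}}=(-1)^{k+1}\frac{u_ku_{k+1}}{W},\qquad
\widetilde\Gamma_{n,k}:=\frac{(-1)^k}{1/\eta_{n,k}-1/\eta_{n,k+1}}=(-1)^{k+1}\frac{v_kv_{k+1}}{W}
\]
are Pick functions. By \eqref{F}, the quotients $F_{n,k}/\Gamma_{n,k}$ and $F_{n+1,k}/\widetilde\Gamma_{n,k}$ are analytic, real and zero-free on $\Sigma_k$. Comparing imaginary parts on $A_k$ shows that they are positive. Thus
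\begin{equation}\label{args}
\arg F_{n,k}=\arg\Gamma_{n,k},\qquad\arg F_{n+1,k}=\arg\widetilde\Gamma_{n,k}\qquad\text{a.e.\ on }\Sigma_k.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{theorefl}.}
The zeros and poles of $\eta_{n,0}$ lie in $[0,B]$, and $\eta_{n,0}(\infty)=1$. By (P3),
\begin{equation}\label{exp}
\eta_{n,0}(z)=\exp\int_0^B\frac{\xi_n(t)\,dt}{t-z},\qquad0\leq\xi_n\leq1.
\end{equation}
So $a_n=\int\xi_n\,dt\leq B$, and $\eta_{n,0}(i)=:b_n+ic_n$ is bounded and bounded away from $0$. The measure of $\eta_{n,0}$ has total mass $a_n$, so $0<c_n\leq a_n$.

Put $\varphi_{n,k}:=(\eta_{n,k}-b_n)/c_n$. Pass to a subsequence along which $\varphi_{n,k}\to\varphi_k$ for all $k$, in the sense of (P1). Since $\varphi_0(i)=i$, $\varphi_0$ is a Pick function. Suppose that $(-1)^k\varphi_k$ is a Pick function for some $k<p$. Let $t$ be rational, and different from $\varphi_{k+1}$ if that is a constant. With $\psi_0=(b_n+c_nt)u_0-v_0\in V_n$, the Pick function
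\[
\Theta_n:=(-1)^k\Big(\frac1{t-\varphi_{n,k}}-\frac1{t-\varphi_{n,k+1}}\Big)=\frac{(-1)^kc_nW}{\psi_k\psi_{k+1}}
\]
has argument $\pi-\theta_n$ on $A_k$, where $\theta_n$ is as in Lemma \ref{lemmain}. Its limit is a Pick function. By (P2) and Lemma \ref{lemmain}(b), the limit has argument $\pi/2$ a.e.\ on $A_k$.

Boundary values of Pick functions are finite and non-zero a.e. Hence, at a.e.\ $x\in A_k$, the boundary values satisfy $\varphi_k\neq\infty$, $\varphi_k\neq\varphi_{k+1}$, and
\[
\frac1{t-\varphi_k}+\frac1{t-\overline{\varphi_k}}=\frac1{t-\varphi_{k+1}}+\frac1{t-\overline{\varphi_{k+1}}}
\]
for infinitely many $t$. Comparing poles in $t$, we get $\varphi_{k+1}=\overline{\varphi_k}\notin\R$. In particular, $(-1)^{k+1}\varphi_{k+1}$ is a Pick function. By induction this holds for all $k$.

It remains to show that $\liminf c_n>0$. Otherwise, along a subsequence, $c_n\to0$ and $b_n\to b\neq0$, and by the above $\eta_{n,k}\to b$ for every $k$. Then
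\[
\arg\widetilde\Gamma_{n,k}-\arg\Gamma_{n,k}=\arg(\eta_{n,k}\eta_{n,k+1})\to0\qquad\text{in }\C_+,
\]
where the last argument is the principal one. By (P2) and \eqref{args}, $\arg F_{n+1,k}-\arg F_{n,k}\to0$ weak-star on $\Sigma_k$. On $\Sigma_{k+1}$ this difference vanishes by \eqref{Fn}. So it tends to $0$ in $\C_+$. Now take $k=p$ and $\tau=i$ in \eqref{prod}. The left-hand side tends to $b^{p+1}\in\R\setminus\{0\}$, while the argument of the right-hand side tends to $\pi/2$ modulo $\pi$. This is a contradiction.\hfill$\Box$

\medskip
We next show that isolated mass points produce no poles in the limit. The origin needs a separate argument.

\begin{lem}\label{lemorigin}
Suppose that $0$ is an isolated point of $\supp\sigma_k$, say $\sigma_k(\{0<|\tau|<\delta\})=0$. If $\ell\neq k$, then $\nu_{n,k}(\{0\})=0$ and $P_{n,k}$ has no zeros in $|\tau|<\delta$. If $n\to\infty$ with $\ell=k$, then $P_{n,k}$ has exactly one zero in $|\tau|<\delta$, this zero tends to $0$, and
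\[
P_{n,k}(0)^2\,\nu_{n,k}(\{0\})=o\big(|F_{n,k}((-1)^{k+1})|\big).
\]
\end{lem}

\begin{proof}
If $k<\ell$, then $\alpha_k=1$. If $k>\ell$, then $\alpha_{k-1}=0$ and $\sigma_{k-1}(\{0\})=0$, so $\psi_{n,k}(0)=\int\psi_{n,k-1}\,d\sigma_{k-1}=0$. In both cases $w_{n,k}(0)=0$, which proves the first assertion.

Let $\ell=k$. We take $k$ even; for odd $k$, change $\tau$ to $-\tau$. Write $P,w,\nu$ for $P_{n,k},w_{n,k},\nu_{n,k}$. Here $g_k=|F_{n,k-1}|$ if $k\geq1$, and $g_0=1$. So $g_k$ is positive and non-increasing on $[0,\infty)$. Let $t_1\leq t_2\leq\cdots$ be the moduli of the zeros of $P_{n,k-1}P_{n,k+1}$, where $P_{n,-1}:=1$. Then
\[
w(\tau)\prod_i(1+\tau/t_{2i})^2\leq w(0),\qquad\tau\geq0.
\]

If $k\geq1$, Lemma \ref{lemmain}(a) gives a constant $K$ such that the number $J_n$ of indices $i$ with $t_{2i}\leq K$ tends to infinity. Let $q$ be the product of the factors $1+\tau/t_{2i}$ with $t_{2i}>K$. Then $q^2w\leq w(0)(1+\tau/K)^{-2J_n}$.

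If $k=0$, let $q:=(1-\tau/B)^{J_n}\prod_i(1+\tau/t_{2i})$ with $J_n:=N_0-1-\lfloor N_1/2\rfloor\to\infty$. Then $q^2w\leq w(0)(1-\tau/B)^{2J_n}$.

In both cases $q(0)=1$, and $\deg q<\deg P$ by \eqref{count}. By dominated convergence,
\[
\int\tau q^2\,d\nu=o(w(0))=o(\nu(\{0\})).
\]
By Gauss quadrature, the smallest zero of $P$ is at most $\int\tau q^2d\nu/\int q^2d\nu$, which tends to $0$. There is at most one zero in $(0,\delta)$. Finally, $\int Pq\,d\nu=0$ and the Cauchy--Schwarz inequality give
\[
\big(P(0)\,\nu(\{0\})\big)^2\leq\int_{\tau\geq\delta}\frac{P^2\,d\nu}{\tau}\,\int\tau q^2\,d\nu=o\big(F_{n,k}(-1)\,\nu(\{0\})\big).\qedhere
\]
\end{proof}

Let $h_{n,k}:=F_{n,k}/|F_{n,k}((-1)^{k+1})|$. By \eqref{Fn},
\begin{equation}\label{h}
h_{n,k}(z)=\int\frac{1+|\tau|}{\tau-z}\,d\chi(\tau),
\end{equation}
where $\chi$ is a probability measure on $\supp\sigma_k$. Such measures are weakly precompact on the extended half-line, where the kernel is continuous. So every sequence of indices has a subsequence $\Lambda$, contained in one residue class modulo $p(p+1)$, along which
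\begin{equation}\label{Lambda}
\eta_{n,k}\to f_k,\qquad h_{n,k}\to h_k,\qquad h_{n+1,k}\to\widetilde h_k\qquad\text{for all }k.
\end{equation}
Let $\Gamma_k$ and $\widetilde\Gamma_k$ be the limits of $\Gamma_{n,k}$ and $\widetilde\Gamma_{n,k}$. They are Pick functions by Theorem \ref{theorefl}.

\begin{lem}\label{lemmass}
The functions $\Gamma_k$ and $\widetilde\Gamma_k$ are analytic on $\Sigma_k\setminus E_k$. The quotients $h_k/\Gamma_k$ and $\widetilde h_k/\widetilde\Gamma_k$ are analytic and positive on $\Sigma_k$. Both $h_k$ and $\widetilde h_k$ have the form \eqref{h} with $\chi$ supported on $E_k$.
\end{lem}

\begin{proof}
The functions $\Gamma_{n,k}$ are analytic on $\Sigma_k\setminus\supp\sigma_k$. Let $x\in\Sigma_k$ be an isolated point of $\supp\sigma_k$, with mass $m$. By (P1), it suffices to show that the mass $\varepsilon_n$ at $x$ of the measure of $\Gamma_{n,k}$ tends to $0$.

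If $u_k(x)=0$, then $\varepsilon_n=0$. Otherwise $u_{k+1}$ and $v_{k+1}$ have residues $-mxu_k(x)$ and $-mxv_k(x)$ at $x$, so $\eta_{n,k+1}(x)=\eta_{n,k}(x)$. The two expressions for $\Gamma_{n,k}$ and \eqref{W} give
\[
\varepsilon_n=\frac1{|\eta_{n,k}'(x)|+|\eta_{n,k+1}'(x)|}=\frac{m}{\vartheta(x)\,|\eta_{n,k}'(x)|}.
\]
Therefore
\[
\varepsilon_n=\frac{1-m/\vartheta(x)}{|\eta_{n,k+1}'(x)|}.
\]
By Lemma \ref{lemmain}(a), $\limsup\vartheta(x)\leq m$. The Nevanlinna representation gives $|\eta_{n,k+1}'(x)|\geq|\im\eta_{n,k+1}(x+i)|$, which has a positive limit. So $\varepsilon_n\to0$. For $\widetilde\Gamma_k$, interchange $u$ and $v$.

By (P2), the identities \eqref{args} pass to the limit, and (P3) gives the second assertion. So the limit measures $\chi$ have no mass on $\Sigma_k\setminus E_k$. If $0\notin E_k$, they have no mass at $0$: either $0\notin\supp\sigma_k$, or Lemma \ref{lemorigin} applies. If $E_k$ is bounded, then so is $\supp\sigma_k$, and there is no mass at infinity.
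\end{proof}

\section{The Riemann surface representation of the limiting functions}\label{sec5}

In this section we assume (R).

\medskip
\noindent\textbf{Proof of Proposition \ref{propPhi}.}
Complex conjugation on the sheets is an antiholomorphic involution of $\RS$. Each $O_j$ is a component of its fixed set. The points above $0$ and $\infty$ are fixed and lie on none of the $O_j$. A non-zero real holomorphic differential has an even number of zeros on each component of the fixed set, and $2g-2$ zeros in all. Hence $g$ points on $g$ different components always form a non-special divisor.

By the Riemann--Roch theorem, the functions with poles bounded by $D+X_n$ form a space of dimension two. It contains a non-constant real function $f$. This function has a pole at each of the $g+1$ points, since any $g$ of them are non-special. So $f$ takes every real value on each $O_j$. Thus $f-f(Y_n)$ vanishes at $Y_n$ and once on each $O_j$, and it has no other zeros. Since $E_0$ is bounded, $\infty^{(0)}\neq Y_n$, and we can normalize at $\infty^{(0)}$. Uniqueness of $S_nD$ and injectivity of the Abel map on $\DD$ follow from non-speciality. The last assertion is Abel's theorem.\hfill$\Box$

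\medskip
It follows that $S_nD$ is continuous in $D$. So is $\Phi_{n,D}$, because a normalized meromorphic function depends continuously on its divisor.

\begin{prop}\label{proplimit}
If \eqref{Lambda} holds, there is $D\in\DD$ such that $f_k(\tau)=\Phi_{n,D}(\tau^{(k)})$ for $0\leq k\leq p$ and $n\in\Lambda$.
\end{prop}

\begin{proof}
By \eqref{refl} and Lemma \ref{lemmass}, $\arg h_k=\pi/2$ a.e.\ on $E_k$. Moreover, $h_k$ is positive to the left of $E_k$, negative to the right of $E_k$, and increasing inside each gap. So each gap of $E_k$ contains a point $\gamma$, possibly an endpoint, such that in the gap $h_k<0$ to the left of $\gamma$ and $h_k>0$ to the right. By (P3),
\begin{equation}\label{hform}
h_k(z)=C\,\frac{\prod_\gamma(z-\gamma)}{\sqrt{\prod_e(z-e)}},
\end{equation}
where $e$ runs over the finite endpoints of $E_k$. The same holds for $\widetilde h_k$, with points $\widetilde\gamma$. In particular, $\widetilde h_k/h_k$ is a rational function that is finite and non-zero at $0$ and $\infty$.

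\emph{Continuation to $\RS$.} By Lemma \ref{lemmass}, $f_k-f_{k+1}=U/h_k$, where $U$ is analytic and zero-free on $\Sigma_k$. The Pick functions $(-1)^kf_k$ and $(-1)^{k+1}f_{k+1}$ have sum $-1/\Gamma_k$, so their measures are dominated by that of $-1/\Gamma_k$. By \eqref{hform}, on $\Sigma_k$ the latter consists of an absolutely continuous part on $E_k$ and atoms at those $\gamma$ that are interior to their gaps. By \eqref{refl}, the densities of the two measures agree on $E_k$. Hence $f_k+f_{k+1}$ is analytic on $\Sigma_k$, except for at most simple poles at the interior points $\gamma$. The formulas
\[
2f_k=(f_k+f_{k+1})+U/h_k,\qquad2f_{k+1}=(f_k+f_{k+1})-U/h_k
\]
show that $f_k$ and $f_{k+1}$ fit together meromorphically on the part of $\RS_k\cup\RS_{k+1}$ near $\Sigma_k$. By (P1) and Hurwitz's theorem, $f_0$ is analytic and zero-free on $\Sigma_{-1}$, and so is $f_p$ on $\Sigma_p$. Thus the $f_k$ are the branches of a function $f$ meromorphic on the part of $\RS$ above $\C\setminus\{0\}$.

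\emph{Zeros and poles on the ovals.} The poles of $f$ lie above the points $\gamma$. If $\gamma$ is an endpoint of its gap, the formulas show that $f$ has a simple pole at that branch point. If $\gamma$ is interior, at least one of $f_k,f_{k+1}$ has a simple pole there. Both cannot have one, since $\widetilde\Gamma_k$ would then have a pole at $\gamma$. So the poles form a divisor $D\in\DD$ lying above the points $\gamma$. The same reasoning, applied to $-1/f$ with $\widetilde\Gamma_k$ and $\Gamma_k$ interchanged, shows that the zeros form a divisor $D'\in\DD$ lying above the points $\widetilde\gamma$.

\emph{The points above $0$ and $\infty$.} In a punctured disk around such a point, $f$ has no zeros or poles. Its argument is bounded on each of the finitely many sectors that lie above the two half-planes. So $f$ is a power of the local coordinate times $e^H$, with $H$ holomorphic and $\im H$ bounded. Hence $f$ is meromorphic there.

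By interlacing, one of $\pm P_{n+1,k}/P_{n,k}$ is a Pick function for $k<p$. By \eqref{prod},
\begin{equation}\label{Pi}
\Pi_k:=f_0\cdots f_k=\tau^{-[k\geq\kappa]}\,R_k\prod_{j<k}\widetilde h_j/h_j,
\end{equation}
where $R_k\not\equiv0$ is the limit of suitable constant multiples of $P_{n+1,k}/P_{n,k}$. Put $E_p:=\emptyset$ and $\Pi_{-1}:=1$.

Suppose that $0\notin E_k$. By Lemma \ref{lemorigin} and (P1), the convergence to $R_k$ is uniform on small circles around $0$. The argument principle gives $\ord_0R_k=0$ if $k=p$ or $0\notin\supp\sigma_k$, and $\ord_0R_k=[\kappa=k]-[\kappa=k+1]$ otherwise. In all cases
\[
\ord_0\Pi_k=-[k\geq\varpi(\kappa)].
\]
Consider the point above $0$ at which exactly the sheets $\RS_j,\dots,\RS_{j'}$ meet. The order of $f$ there is $\ord_0(\Pi_{j'}/\Pi_{j-1})=-[j\leq\varpi(\kappa)\leq j']$. So $f$ has a simple pole at $X_n$, and is finite and non-zero at the other points above $0$.

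Suppose that $E_k$ is bounded. Then the zeros of the $P_{n,k}$ are uniformly bounded. By \eqref{data}, $R_k$ grows at infinity like $\tau$ to the power
\[
\sum_{j=k}^{p-1}\big(M_j(n+1)-M_j(n)\big)=[k\leq r]-[k\leq\ell<p].
\]
Since $[k\geq\kappa]+[k\leq\ell<p]=1$, the function $\Pi_k$ has a zero of order $[k\geq r+1]$ at infinity. As before, $f$ has a simple zero at $Y_n$, and is finite and non-zero at the other points above infinity.

The divisor of $f$ is therefore $D'+Y_n-D-X_n$, and $f_0(\infty)=1$ by \eqref{exp}. So $D'=S_nD$ and $f=\Phi_{n,D}$.
\end{proof}

\begin{lem}\label{lemshift}
Suppose that along $\Lambda$ the functions $\eta_{n,k}$ converge to the branches $f_k$ of $\Phi_{n,D}$, and the functions $\eta_{n+1,k}$ converge to the branches $f_k^*$ of $\Phi_{n+1,D^*}$. Then $D^*=S_nD$.
\end{lem}

\begin{proof}
We may assume that \eqref{Lambda} holds for $\Lambda$ and for $\Lambda+1$. Fix a gap of $E_k$. By the previous proof, the points of $S_nD$ and of $D^*$ on its oval both lie above the point $\widetilde\gamma$ determined by $\widetilde h_k$. Suppose that they differ. Then $\widetilde\gamma$ is interior to the gap, and both of the following hold at $\widetilde\gamma$:
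\begin{itemize}
\item[(i)] $f_k$ has a zero or $f_k^*$ has a pole;
\item[(ii)] $f_{k+1}$ has a zero or $f_{k+1}^*$ has a pole.
\end{itemize}
Put $\iota:=[\widetilde\gamma\in\supp\sigma_k]$. The polynomials $P_{n,k},P_{n+1,k},P_{n+2,k}$ have a bounded number of zeros near $\widetilde\gamma$. Passing to a subsequence, we may assume that these zeros converge. Take a small disk centered at $\widetilde\gamma$ whose closure contains no other limit of these zeros, no other point of $\supp\sigma_k$, and no other zero or pole of $f_k$ or $f_k^*$.

By Lemma \ref{lemmain}(a), $P_{n,k}$ and $P_{n+2,k}$ have at least $\iota$ zeros in the disk for large $n$. By (i) and the argument principle, $P_{n+1,k}$ has at least $\iota+1$ zeros there.

The function $(z-\widetilde\gamma)^\iota\psi_{n+1,k+1}$ is analytic in the disk, and it has a zero there for all large $n$. Otherwise $1/\eta_{n,k+1}$ and $\eta_{n+1,k+1}$ would be analytic in the disk along a subsequence, and (P1) would contradict (ii).

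By \eqref{F}, $(z-\widetilde\gamma)^\iota h_{n+1,k}$ has at least $\iota+2$ zeros in the disk. But it is analytic and converges uniformly there to $(z-\widetilde\gamma)^\iota\widetilde h_k$, which has exactly $\iota+1$ zeros by \eqref{hform}. This contradicts Hurwitz's theorem.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{theomain}.}
Fix a metric for locally uniform convergence of $(p+1)$-tuples of functions on $\C_+$. Choose $D_n\in\DD$ to minimize the distance between $(\eta_{n,0},\dots,\eta_{n,p})$ and the branches of $\Phi_{n,D}$. By Proposition \ref{proplimit}, every sequence of indices has a subsequence along which this distance tends to $0$. So it tends to $0$. By \eqref{exp} and the compactness of $\DD$, for $k=0$ the convergence extends to $\overline\C\setminus[0,B]$. Comparing the expansions at infinity, we get $a_n-a(n,D_n)\to0$. Finally, if $D_n\to D$ and $D_{n+1}\to D^*$ along a subsequence in one residue class, then $D^*=S_nD$ by Lemma \ref{lemshift}. Hence $\operatorname{dist}(D_{n+1},S_nD_n)\to0$.\hfill$\Box$

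\medskip
\noindent\textbf{Proof of Corollary \ref{cogenus0}.}
Now $g=0$ and $\DD$ is a single point. The formulas for $\tau$ and for $\Phi_{n,D}$ follow by comparing divisors and the behavior at $\infty^{(0)}$. The function $\zeta$ is real and monotone on the fixed curve of the involution. Starting from $\infty^{(0)}$ along the negative axis of $\RS_0$, this curve meets $0^{(0)},\dots,0^{(p)},\infty^{(p)},\dots,\infty^{(1)}$ in that order. This proves \eqref{unif}. Theorem \ref{theomain} gives the limit of $a_n$, and that of $\eta_{n,k}$ off the real line.

Let $x\in\Sigma_j\setminus\supp\sigma_j$. By \eqref{hform}, every limit of $h_{n,j}$ is non-zero at $x$. By \eqref{F} and (P1), $\psi_{n,j}$ and $\psi_{n,j+1}$ have no zeros in a fixed neighborhood of $x$ for large $n$. Also, $\psi_{n,0}$ has no zeros on $\Sigma_{-1}$ and $\psi_{n,p}$ has none on $\Sigma_p$. So (P1) extends the convergence of $\eta_{n,k}$ to the stated region.

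Finally, $\widetilde h_j/h_j$ is constant, so \eqref{Pi} determines $R_k$ up to a constant factor. If $\supp\sigma_k$ is bounded, the zeros of $P_{n,k}$ eventually leave each compact subset of $\overline\C\setminus\supp\sigma_k$. So the convergence to $R_k$ holds in $\C\setminus\supp\sigma_k$, and the leading coefficients at infinity converge as well.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{coper}.}
By \eqref{rec},
\begin{equation}\label{receta}
\tau\,(1-\eta_{n,0})\,\eta_{n-1,0}\cdots\eta_{n-p,0}=a_n.
\end{equation}
So each Laurent coefficient of $\eta_{n,0}$ at infinity is a fixed polynomial in finitely many of $a_n,a_{n-1},\dots$. Hence, for any fixed $N$, $a_{n+N}-a_n\to0$ implies $\eta_{n+N,0}-\eta_{n,0}\to0$.

(a) The composition $S_{n+N-1}\cdots S_n$ is translation by
\[
\sum_{j=1}^N(X_j-Y_j)=mp\sum_{k=0}^p0^{(k)}-m(p+1)\sum_{l=1}^p\infty^{(l)}.
\]
Subtracting the divisor of $\tau^{mp}$, we obtain the divisor in the statement. If it is principal, the composition is the identity. Theorem \ref{theomain} then gives $\operatorname{dist}(D_{n+N},D_n)\to0$, and so $a_{n+N}-a_n\to0$. Conversely, suppose that $a_{n+N}-a_n\to0$. Along a subsequence in one residue class, $D_n$ and $D_{n+N}$ converge. The two limit functions coincide, so the two limit divisors do too. The translation thus has a fixed point, and the divisor is principal.

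(b) Suppose that $a_n\to a$; then $a>0$. By \eqref{receta} and the remark following it, with $N=1$, any limit function $\Phi$ satisfies $\tau\,\Phi^p(1-\Phi)=a$ on $\RS$. Comparing degrees gives $p+1=(p+1)(g+1)$, so $g=0$. When $g=0$, all pairs $(\varpi(\kappa),r+1)$ occur as $n$ varies. By Corollary \ref{cogenus0}, $a_n$ then converges if and only if $x_0=\dots=x_p$ and $y_1=\dots=y_p$. This means that every $E_k$ contains $0$ and that $E_1,\dots,E_{p-1}$ are unbounded. In that case $a=y_1-x_0$ and
\[
\tau=\frac{(\zeta-x_0)^{p+1}}{(\zeta-x_0-a)^p}.
\]
The only finite non-zero critical value of this function is $(p+1)^{p+1}a/p^p$, and it must equal $e_0$.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{AKV} A.I. Aptekarev, V.A. Kaliaguine, J. Van Iseghem, The genetic sums' representation for the moments of a system of Stieltjes functions and its application, Constr. Approx. 16 (2000) 487--524.

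\bibitem{AKS} A.I. Aptekarev, V.A. Kalyagin, E.B. Saff, Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials, Constr. Approx. 30 (2009) 175--223.

\bibitem{ALR} A.I. Aptekarev, G. L\'opez Lagomasino, I.A. Rocha, Ratio asymptotics of Hermite--Pad\'e polynomials for Nikishin systems, Sb. Math. 196 (2005) 1089--1107.

\bibitem{BP} S.V. Breimesser, D.B. Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000) 385--403.

\bibitem{CY} K. Castillo, S. Yakubovich, Elementary ratio and zero limits for varying recurrences, arXiv:2610.19930.

\bibitem{DKS} D. Damanik, R. Killip, B. Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, Ann. of Math. 171 (2010) 1931--2010.

\bibitem{DL} S. Delvaux, A. L\'opez Garc\'ia, High-order three-term recursions, Riemann--Hilbert minors and Nikishin systems on star-like sets, Constr. Approx. 38 (2013) 311--377.

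\bibitem{Den} S.A. Denisov, On Rakhmanov's theorem for Jacobi matrices, Proc. Amer. Math. Soc. 132 (2004) 847--852.

\bibitem{Koo} P. Koosis, Introduction to $H_p$ Spaces, second ed., Cambridge University Press, 1998.

\bibitem{Lop} A. L\'opez Garc\'ia, Asymptotics of multiple orthogonal polynomials for a system of two measures supported on a starlike set, J. Approx. Theory 163 (2011) 1146--1184.

\bibitem{LL0} A. L\'opez Garc\'ia, G. L\'opez Lagomasino, Ratio asymptotic of Hermite--Pad\'e orthogonal polynomials for Nikishin systems. II, Adv. Math. 218 (2008) 1081--1106.

\bibitem{LL1} A. L\'opez Garc\'ia, G. L\'opez Lagomasino, Nikishin systems on star-like sets: ratio asymptotics of the associated multiple orthogonal polynomials, J. Approx. Theory 225 (2018) 1--40.

\bibitem{LL2} A. L\'opez Garc\'ia, G. L\'opez Lagomasino, Nikishin systems on star-like sets: ratio asymptotics of the associated multiple orthogonal polynomials, II, J. Approx. Theory 250 (2020) 105324.

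\bibitem{LM} A. L\'opez Garc\'ia, E. Mi\~na-D\'iaz, Nikishin systems on star-like sets: algebraic properties and weak asymptotics of the associated multiple orthogonal polynomials, Sb. Math. 209 (2018) 1051--1088.

\bibitem{LVA} A. Loureiro, W. Van Assche, Ratio and limiting zero distribution asymptotics for symmetric multiple orthogonal polynomials, arXiv:2609.02801.

\bibitem{Rak} E.A. Rakhmanov, On the asymptotics of the ratio of orthogonal polynomials. II, Math. USSR Sb. 46 (1983) 105--117.

\bibitem{Rem} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011) 125--171.

\bibitem{Tes} G. Teschl, Jacobi Operators and Completely Integrable Nonlinear Lattices, Amer. Math. Soc., 2000.

\end{thebibliography}

\end{document}
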